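\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\let\phi=\varphi
\let\epsilon=\varepsilon
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf The exponential map at infinity on symmetric cones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens proved that the exponential map of a symmetric cone, with the Thompson or the Hilbert distance, extends to a homeomorphism from the horofunction compactification of the tangent space onto that of the cone, and that the extension respects the parts of the boundaries. We give a short proof that handles both distances and both tangent norms in one argument. Because inversion reverses order, the four distances can be written in the same form after a change of variable in the spectrum. This gives a common compact model for each pair of compactifications and a single formula for the detour cost. No earlier description of the horofunctions is used.
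\end{abstract}

\section{Introduction}
A symmetric cone is the interior $A_+^\circ$ of the cone of squares $A_+$ in a finite dimensional formally real Jordan algebra $A$. The positive definite Hermitian matrices are the standard example. Write $u$ for the unit of $A$, and $x\leq y$ if $y-x\in A_+$. The gauge
\[
M(x/y)=\inf\{\lambda>0\colon x\leq \lambda y\}
\]
gives rise to two invariant Finsler distances,
\[
d_T(x,y)=\log\max\{M(x/y),M(y/x)\}\quad\mbox{and}\quad d_H(x,y)=\log\big(M(x/y)M(y/x)\big).
\]
The first is the Thompson distance on $A_+^\circ$, and the second is the Hilbert distance on the projective cone $PA_+^\circ=\{x\in A_+^\circ\colon \det x=1\}$. If $\Lambda(v)$ denotes the largest eigenvalue of $v$, the corresponding tangent spaces at $u$ are $A$ and $T_u=\{v\in A\colon \tr v=0\}$, with respective norms
\[
\|v\|_u=\max\{\Lambda(v),\Lambda(-v)\}\quad\mbox{and}\quad |v|_u=\Lambda(v)+\Lambda(-v).
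\]
The exponential map $v\mapsto e^v$ is in general not an isometry. Nevertheless, Lemmens \cite[Theorem 1.1]{Le} showed that it identifies the boundaries at infinity.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional formally real Jordan algebra.
\begin{enumerate}[(a)]
\item The map $\exp\colon (A,\|\cdot\|_u)\to (A_+^\circ,d_T)$ extends to a homeomorphism between the horofunction compactifications. The image of every part of the boundary of $A$ is a part of the boundary of $A_+^\circ$.
\item The same holds for $\exp\colon (T_u,|\cdot|_u)\to (PA_+^\circ,d_H)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Le} starts from separate descriptions of the horofunctions and detour distances of the four spaces. Two of these are obtained there, and two come from the work of Lemmens and Power \cite{LP}. The extension is defined by matching the formulas, and is then shown, for each distance in turn, to be well defined, bijective and continuous. On the normed side this depends on the asymptotics of the largest eigenvalue in Peirce subalgebras \cite[Lemma 4.7]{LP}.

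Our aim is to prove the theorem without these steps. The starting point is that, for $v,w\leq 0$,
\[
w\leq v\quad\Longleftrightarrow\quad (u-w)^{-1}\leq (u-v)^{-1},
\]
and that $(u-w)^{-1}$, viewed as a function of $e^w$, extends continuously to singular elements. So the tangent norms are built from a gauge of the same kind as $M$, and this gauge is defined on the closed cone (Section \ref{gauges}). A single argument then identifies all the compactifications, together with their detour costs (Theorem \ref{model}). The only results that we take from elsewhere are the spectral theorem and the fact that inversion reverses order.

Theorem \ref{main} belongs to the study of Finsler compactifications of symmetric spaces, for which see Kapovich and Leeb \cite{KL} and Haettel, Schilling, Walsh and Wienhard \cite{HSWW}. An analogue for Hermitian symmetric spaces was proved by Chu, Cueto-Avellaneda and Lemmens \cite{CCL}, again by first computing the horofunctions on both sides. Several of our ingredients are known. The normalised pairs $(x,x^{-1})$ and the rays of Lemma \ref{ray} are those used for the Thompson distance in \cite[Section 3]{Le}; for the Hilbert distance compare \cite[Theorem 5.6]{LLNW} and \cite[Section 5]{LP}. Walsh \cite{Wa1,Wa2} analysed both boundaries, for general cones, by treating the distances as symmetrisations of $\log M$. The relation $\log x\leq\log y$ is the chaotic order of operator theory, see \cite[Section 2.2]{Hi} for a version on singular matrices, and comparing semibounded operators through their resolvents is classical \cite[Chapter VI]{Ka}. What we add is the use of this comparison to put the normed spaces and the cones on the same footing, and the common argument that results.

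\section{Preliminaries}

\subsection{Horofunction compactifications}
Let $(X,d)$ be a metric space with basepoint $b$, and for $x'\in X$ put $h_{x'}(x)=d(x,x')-d(b,x')$. The \emph{horofunction compactification} $\overline{X}^h$ is the closure of $\{h_{x'}\colon x'\in X\}$ in $\mathbb{R}^X$ under pointwise convergence, and $x'$ is identified with $h_{x'}$. The remaining elements of $\overline{X}^h$ are the \emph{horofunctions}, and they form the \emph{boundary}. A horofunction is a \emph{Busemann point} if it is the limit of an almost geodesic in the sense of Rieffel \cite{Ri}. For our purposes it is enough to know that geodesic rays, that is, isometric maps $[0,\infty)\to X$, are almost geodesics.

The \emph{detour cost} \cite{AGW} of two horofunctions is
\begin{equation}\label{H}
H(h,h')=\sup_{W}\ \inf_{x\colon h_x\in W}\big(d(b,x)+h'(x)\big),
\end{equation}
where $W$ runs over the neighbourhoods of $h$ in $\overline{X}^h$. Two Busemann points lie in the same \emph{part} if $H(h,h')+H(h',h)<\infty$. Our basepoints are $u$ in the cones and $0$ in the normed spaces.

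\subsection{Symmetric cones and Jordan algebras}
Let $r$ be the rank of $A$, and denote the product by $\bullet$. A \emph{Jordan frame} is a tuple $(p_1,\ldots,p_r)\in A^r$ with $p_i\bullet p_k=\delta_{ik}p_i$, $\tr p_i=1$ and $\sum_i p_i=u$. The Jordan frames form a closed and bounded, hence compact, set.

By the spectral theorem \cite[Theorem III.1.2]{FK}, each $x\in A$ is \emph{diagonal} in some frame: $x=\sum_i x_ip_i$, where the real numbers $x_i$ are the eigenvalues of $x$. It lies in $A_+$ if and only if all $x_i\geq0$, and in $A_+^\circ$ if and only if all $x_i>0$. For a continuous function $f\colon[0,\infty)\to\mathbb{R}$, the map $x\mapsto f(x)=\sum_i f(x_i)p_i$ is well defined and continuous on $A_+$, by polynomial approximation. The maps $\exp\colon A\to A_+^\circ$ and $\log\colon A_+^\circ\to A$ are defined in the same way. They are mutually inverse, and $\det e^v=e^{\tr v}$.

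Inversion reverses order \cite[Lemma 3.5.3]{HS}:
\begin{equation}\label{inv}
x'\leq x\quad\Longleftrightarrow\quad x^{-1}\leq (x')^{-1}\qquad\mbox{for }x,x'\in A_+^\circ.
\end{equation}
For $y,y'\in A_+$ we say that $y$ \emph{dominates} $y'$ if $y'\leq\lambda y$ for some $\lambda>0$. We write $y\sim y'$ if each dominates the other.

\subsection{The four distances}
To treat the two cases of Theorem \ref{main} together, we put
\[
\begin{array}{llll}
\mbox{in case (a):} & V=A, & X=A_+^\circ, & s*t=\max\{s,t\},\\[2pt]
\mbox{in case (b):} & V=T_u, & X=PA_+^\circ, & s*t=st.
\end{array}
\]
Alongside $M$ we consider, for $x,x'\in A_+^\circ$,
\[
L(x'/x)=e^{\Lambda(\log x'-\log x)}=\inf\{\lambda>0\colon \log(\lambda^{-1}x')\leq\log x\}.
\]
For $N\in\{M,L\}$ define
\[
d_N(x,x')=\log\big(N(x'/x)*N(x/x')\big)\qquad\mbox{for }x,x'\in X.
\]
Then $d_M$ is $d_T$ or $d_H$, whereas $d_L(e^v,e^w)$ is $\|v-w\|_u$ or $|v-w|_u$. Thus $\exp$ is an isometry of $V$ onto $(X,d_L)$, and our task is to compare $d_L$ with $d_M$ on the same set $X$.

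Both choices of $N$ satisfy
\begin{equation}\label{hom}
N(sx'/tx)=\frac{s}{t}\,N(x'/x)\quad(s,t>0),\qquad N((x')^{-1}/x^{-1})=N(x/x'),
\end{equation}
where for $M$ the second identity is (\ref{inv}). If $x$ and $x'$ are diagonal in the same frame, then
\begin{equation}\label{diag}
N(x'/x)=\max_i x_i'/x_i.
\end{equation}
In particular, $e^{d_N(u,x)}=\|x\|_u*\|x^{-1}\|_u$.

\section{Gauges on the closed cone}\label{gauges}
Given an increasing homeomorphism $\phi$ of $[0,\infty)$, define for $y,y'\in A_+$
\[
M_\phi(y'/y)=\inf\{\lambda>0\colon \phi(\lambda^{-1}y')\leq\phi(y)\}\in[0,\infty],
\]
with $\inf\emptyset=\infty$. The next lemma is the only place where $M$ and $L$ require different arguments.

\begin{lemma}\label{key}
For each $N\in\{M,L\}$ there is an increasing homeomorphism $\phi$ of $[0,\infty)$ such that $N(x'/x)=M_\phi(x'/x)$ for all $x,x'\in A_+^\circ$ with $x\leq u$.
\end{lemma}
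\begin{proof}
For $M$ take the identity. For $L$ take
\[
\phi(0)=0,\qquad \phi(s)=\frac{1}{1-\log s}\quad(0<s\leq 1),\qquad \phi(s)=s\quad(s\geq1).
\]
We claim that $\log x'\leq\log x$ if and only if $\phi(x')\leq\phi(x)$. Since $\log x\leq 0$ and $\phi(x)\leq u$, either inequality forces $x'\leq u$. In that case $u-\log x$ and $u-\log x'$ belong to $A_+^\circ$ and have inverses $\phi(x)$ and $\phi(x')$, so the claim follows from (\ref{inv}). Now apply it with $\lambda^{-1}x'$ in place of $x'$.
\end{proof}

The following properties hold for every $\phi$.

\begin{lemma}\label{gauge}
Let $y,y'\in A_+$ and $\lambda>0$.
\begin{enumerate}[(i)]
\item $M_\phi(y'/y)\leq\lambda$ if and only if $\phi(\lambda^{-1}y')\leq\phi(y)$.
\item If $y\leq u$, then $M_\phi(y'/y)\geq\|y'\|_u$.
\item $M_\phi(y'/y)<\infty$ if and only if $y$ dominates $y'$.
\item $M_\phi$ is lower semicontinuous on $A_+\times A_+$. If $y\in A_+^\circ$, then $M_\phi(\,\cdot\,/y)$ is finite and continuous on $A_+$.
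\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\lambda\mapsto\phi(\lambda^{-1}y')$ is continuous and decreasing, and $A_+$ is closed.

(ii) If $\phi(\lambda^{-1}y')\leq\phi(y)\leq\phi(1)u$, then all eigenvalues of $\lambda^{-1}y'$ are at most $1$.

(iii) Comparing eigenvalues gives $\phi(y)\sim y$ and $\phi(\lambda^{-1}y')\sim y'$, which proves necessity. Conversely, if $y$ dominates $y'$, then $\epsilon y'\leq\phi(y)$ for some $\epsilon>0$. For large $\lambda$ we have $\phi(\lambda^{-1}y')\leq\epsilon y'$, again by comparing eigenvalues.

(iv) The sublevel sets of $M_\phi$ are closed by (i). Now let $y\in A_+^\circ$, so that $M_\phi(\,\cdot\,/y)$ is finite by (iii), and suppose that $M_\phi(y'/y)<\mu<\lambda$. As $\phi$ is strictly increasing, there is $\theta\in(0,1)$ with
\[
\phi(\lambda^{-1}y')\leq\theta\,\phi(\mu^{-1}y')\leq\theta\,\phi(y).
\]
Hence $\phi(y)-\phi(\lambda^{-1}y')\in A_+^\circ$. This persists when $y'$ is replaced by a nearby $y''\in A_+$, and so $M_\phi(y''/y)\leq\lambda$. Thus $M_\phi(\,\cdot\,/y)$ is also upper semicontinuous.
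\end{proof}

\section{Horofunctions and the detour cost}
For $x\in X$ let $\alpha=\beta=\max\{\|x\|_u,\|x^{-1}\|_u\}$ in case (a), and let $\alpha=\|x\|_u$ and $\beta=\|x^{-1}\|_u$ in case (b). Put
\[
j(x)=(\alpha^{-1}x,\ \beta^{-1}x^{-1}),
\]
and let $K$ be the closure of $j(X)$ in $A\times A$. Every $(y,z)\in K$ satisfies
\begin{equation}\label{norm}
0\leq y\leq u,\qquad 0\leq z\leq u,\qquad \|y\|_u*\|z\|_u=1.
\end{equation}
So $K$ is compact, and in case (b) both norms equal $1$. Note that $j$ and $K$ do not depend on $N$.

For the rest of this section fix $N\in\{M,L\}$, write $d=d_N$, and let $\phi$ be as in Lemma \ref{key}. For $\xi=(y,z)$ and $\xi'=(y',z')$ in $K$ define
\[
C(\xi,\xi')=\log\big(M_\phi(y'/y)*M_\phi(z'/z)\big).
\]
By (\ref{norm}) and Lemma \ref{gauge}(ii) we have $C\geq0$, and in case (b) both factors are at least $1$. So in either case Lemma \ref{gauge}(i) and (iii) give
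\begin{align}
C(\xi,\xi')=0\quad&\Longleftrightarrow\quad \phi(y')\leq\phi(y)\mbox{ and }\phi(z')\leq\phi(z),\label{zero}\\
C(\xi,\xi')<\infty\quad&\Longleftrightarrow\quad y\mbox{ dominates }y'\mbox{ and }z\mbox{ dominates }z'.\label{finite}
\end{align}
By Lemma \ref{gauge}(iv), $C$ is lower semicontinuous, and $C(j(x),\cdot\,)$ is finite and continuous for each $x\in X$.

On $j(X)$ the function $C$ measures the length of a detour. Indeed, let $x,x'\in X$ have normalising constants $\alpha,\beta$ and $\alpha',\beta'$. Since $\alpha*\beta=e^{d(u,x)}$, with $\alpha=\beta$ in case (a), and likewise for $x'$, Lemma \ref{key} and (\ref{hom}) yield
\begin{equation}\label{detour}
C(j(x),j(x'))=\log\Big(\frac{\alpha}{\alpha'}N(x'/x)*\frac{\beta}{\beta'}N(x/x')\Big)=d(u,x)+d(x,x')-d(u,x').
\end{equation}

The other points of $K$ can be reached along geodesics.

\begin{lemma}\label{ray}
For each $\xi\in K\setminus j(X)$ there is a geodesic ray $\gamma$ in $(X,d)$ such that $j(\gamma(t))\to\xi$ as $t\to\infty$, and $C(j(\gamma(t)),\xi')\leq C(\xi,\xi')$ for all $t$ and all $\xi'\in K$.
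\end{lemma}
\begin{proof}
Let $\xi=(y,z)$. The two components of $j(x)$ are diagonal in one frame, and their product is a multiple of $u$. By compactness of the set of frames the same is true of $\xi$. So $y=\sum_i y_ip_i$ and $z=\sum_i z_ip_i$, where $y_iz_i=\kappa\geq0$ does not depend on $i$. If $\kappa>0$, then $z=\kappa y^{-1}$, and (\ref{norm}) gives $\xi=j(\kappa^{-1/2}y)$ in case (a) and $\xi=j((\det y)^{-1/r}y)$ in case (b). Hence $\kappa=0$, and the sets $I=\{i\colon y_i>0\}$ and $J=\{i\colon z_i>0\}$ are disjoint. Put
\[
x_t=\sum_{i\in I}e^ty_i\,p_i+\sum_{i\in J}(e^tz_i)^{-1}p_i+\sum_{i\notin I\cup J}p_i.
\]
In case (b) the formulas for $j$ and $d$ are unchanged by positive scaling, so we may regard $x_t$ as a point of $X$. By (\ref{norm}), $I\cup J$ is nonempty in case (a), and both $I$ and $J$ are nonempty in case (b). Therefore (\ref{diag}) gives $d(x_s,x_t)=c|s-t|$, with $c=1$ and $c=2$, respectively.

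The elements $e^{-t}x_t-y$ and $e^{-t}x_t^{-1}-z$ are nonnegative combinations of the $p_i$ with $i\notin I$ and $i\notin J$, respectively, and they tend to $0$. By (\ref{norm}) there is thus a $t_0$ such that $j(x_t)=(e^{-t}x_t,e^{-t}x_t^{-1})$ for $t\geq t_0$, and $j(x_t)\to\xi$. As everything is diagonal in one frame, we also have $\phi(y)\leq\phi(e^{-t}x_t)$ and $\phi(z)\leq\phi(e^{-t}x_t^{-1})$. The definition of $M_\phi$ now gives $C(j(x_t),\xi')\leq C(\xi,\xi')$ for $t\geq t_0$. Take $\gamma(t)=x_{t_0+t/c}$.
\end{proof}

We can now describe the compactification. For $\xi\in K$ define $h^\xi\colon X\to\mathbb{R}$ by
\[
h^\xi(x)=C(j(x),\xi)-d(u,x).
\]

\begin{theorem}\label{model}
The map $\Phi_N\colon\xi\mapsto h^\xi$ is a homeomorphism from $K$ onto the horofunction compactification of $(X,d_N)$, and $\Phi_N(j(x))=h_x$ for all $x\in X$. Every horofunction is a Busemann point, and $H(h^\xi,h^{\xi'})=C(\xi,\xi')$ for all $\xi,\xi'\in K\setminus j(X)$.
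\end{theorem}
\begin{proof}
The map $\Phi_N\colon K\to\mathbb{R}^X$ is continuous, and $\Phi_N(j(x))=h_x$ by (\ref{detour}). As $K$ is compact and $j(X)$ is dense in it, the image of $\Phi_N$ is $\overline{X}^h$.

For all $\xi,\xi'\in K$ we have
\begin{equation}\label{recover}
C(\xi,\xi')=\sup_W\ \inf_{x\colon j(x)\in W}\big(d(u,x)+h^{\xi'}(x)\big),
\end{equation}
where $W$ runs over the neighbourhoods of $\xi$ in $K$. Indeed, the expression in brackets is $C(j(x),\xi')$, so lower semicontinuity gives ``$\leq$''. The reverse inequality is clear if $\xi\in j(X)$, and otherwise it follows from Lemma \ref{ray}.

Suppose that $h^\xi=h^{\xi'}$. Then $C(\,\cdot\,,\xi)=C(\,\cdot\,,\xi')$ by (\ref{recover}). As $C$ vanishes on the diagonal by (\ref{zero}), we get $C(\xi,\xi')=C(\xi',\xi)=0$. Using (\ref{zero}) again, $\phi(y)=\phi(y')$ and $\phi(z)=\phi(z')$, and applying $\phi^{-1}$ gives $\xi=\xi'$. So $\Phi_N$ is a continuous bijection from a compact space onto a Hausdorff space, and hence a homeomorphism.

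It follows that the horofunctions are the $h^\xi$ with $\xi\in K\setminus j(X)$. They are Busemann points by Lemma \ref{ray}, and the right-hand side of (\ref{recover}) is the detour cost (\ref{H}).
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
The isometry $\exp\colon V\to(X,d_L)$ preserves basepoints, so it identifies the horofunction compactifications of these two spaces and their parts. By Theorem \ref{model}, the map $\Phi_M\circ\Phi_L^{-1}$ is a homeomorphism from the compactification of $(X,d_L)$ onto that of $(X,d_M)$, and it is the identity on $X$. The composition is the required extension of $\exp$, and it maps boundary onto boundary.

By Theorem \ref{model} and (\ref{finite}), two horofunctions $\Phi_N(y,z)$ and $\Phi_N(y',z')$ lie in the same part if and only if $y\sim y'$ and $z\sim z'$. This condition does not involve $N$. Hence the extension maps each part onto a part.
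\end{proof}

\section{Final remarks}
A continuous extension of $\exp$ is unique, so ours is the map constructed in \cite{Le}. For $N=M$ the function $\phi$ is the identity, and the definition of $h^\xi$ simplifies to
\[
h^{(y,z)}(x)=\log\big(M(y/x)*M(z/x^{-1})\big).
\]
Thus Theorem \ref{model} also returns the formulas for the Thompson and Hilbert horofunctions in \cite{Le,LP}, along with their detour distances.

In \cite{Le} it is asked whether Theorem \ref{main} holds for every invariant Finsler metric on a symmetric space of non-compact type. The argument above depends on the distance being defined by an order, and it does not settle that question.

\begin{thebibliography}{99}
\small
\bibitem{AGW} M. Akian, S. Gaubert and C. Walsh, The max-plus Martin boundary. \emph{Doc. Math.} 14 (2009).

\bibitem{CCL} C.-H. Chu, M. Cueto-Avellaneda and B. Lemmens, Horofunctions and metric compactification of noncompact Hermitian symmetric spaces. arXiv:2209.06943.

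\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}. Clarendon Press, Oxford, 1994.

\bibitem{HSWW} T. Haettel, A.-S. Schilling, C. Walsh and A. Wienhard, Horofunction compactifications of symmetric spaces. arXiv:1705.05026.

\bibitem{HS} H. Hanche-Olsen and E. St{\o}rmer, \emph{Jordan Operator Algebras}. Pitman, Boston, 1984.

\bibitem{Hi} F. Hiai, Various inequalities between quasi-arithmetic mean and quasi-geometric type means for matrices. arXiv:2508.20309.

\bibitem{KL} M. Kapovich and B. Leeb, Finsler bordifications of symmetric and certain locally symmetric spaces. \emph{Geom. Topol.} 22 (2018); arXiv:1505.03593.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, Berlin, 1976.

\bibitem{Le} B. Lemmens, Horofunction compactifications of symmetric cones under Finsler distances. \emph{Ann. Fenn. Math.} 48 (2023); arXiv:2111.12468.

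\bibitem{LLNW} B. Lemmens, B. Lins, R. Nussbaum and M. Wortel, Denjoy--Wolff theorems for Hilbert's and Thompson's metric spaces. \emph{J. Anal. Math.} 134 (2018); arXiv:1410.1056.

\bibitem{LP} B. Lemmens and K. Power, Horofunction compactifications and duality. \emph{J. Geom. Anal.} 33 (2023). Numbering as quoted in \cite{Le}.

\bibitem{Ri} M. A. Rieffel, Group $C^*$-algebras as compact quantum metric spaces. \emph{Doc. Math.} 7 (2002).

\bibitem{Wa1} C. Walsh, The horofunction boundary of the Hilbert geometry. \emph{Adv. Geom.} 8 (2008); arXiv:math/0611920.

\bibitem{Wa2} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries. \emph{Geom. Topol.} 22 (2018); arXiv:1312.7871.
\end{thebibliography}

\end{document}
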